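\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Invariant manifolds for RDEs: a short proof]{A short proof of the invariant manifold theorems for rough differential equations}
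\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Ghani Varzaneh and Riedel on local stable, unstable and center manifolds, and on exponential stability, for rough differential equations near a random stationary point. All estimates on the flow come from one induction for the Euler scheme, and all three manifolds come from one contraction. Beyond calculus, we use only the ergodic theorems of Birkhoff and Oseledets. The proof applies to geometric rough paths of arbitrarily low H\"older regularity.
\end{abstract}

\maketitle

\section*{Introduction}

A differential equation driven by a fractional Brownian motion with Hurst parameter $H>\frac14$ can be solved path by path as a rough differential equation (RDE) \cite{FV10,FH20}. Its solutions are in general not Markovian, but they form a \emph{random dynamical system} \cite{Arn98,BRS17}. Near a stationary solution, one therefore expects the long-time behaviour to be governed by Lyapunov exponents and by invariant manifolds tangent to the corresponding subspaces. \smallskip

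For diffeomorphisms, this picture belongs to Pesin theory, cf.\ \cite{Rue79}. For equations driven by a Brownian motion it was established in \cite{Box89,MS99}, and center manifolds for RDEs at a deterministic fixed point were found in \cite{NK21}. Ghani Varzaneh and Riedel \cite[Theorems 2.12, 2.15, 2.18 and Corollary 2.20]{GVR} obtained all three manifolds, and exponential stability, for random stationary points, drifts of polynomial growth and rough paths of H\"older regularity $\gamma>\frac14$. \smallskip

Their proof develops a calculus of controlled paths with two Gubinelli derivatives. In this calculus they estimate successively the solution, its derivative, the inverse of the derivative (by means of a time-reversed rough integral) and the difference of two derivatives. The manifolds are then supplied by two further papers on cocycles over fields of Banach spaces \cite{GVR23,GVR25}. The later works known to us, such as \cite{BGVS25,GL26}, treat other equations and also proceed through controlled path estimates for the linearization. \smallskip

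Here we replace both the estimates and the abstract theorems by short direct arguments. The following points describe these arguments and their origins.
\begin{itemize}
\item We compose Euler steps along a dyadic partition and show, by bisection, that the result is close to a single Euler step in $C^{1+\alpha}$. Hence, on a short interval, the solution map is $C^{1+\alpha}$-close to the identity. This bounds the derivative, its inverse and its H\"older constant at once. No controlled path norm, linearized equation or time-reversed integral is needed.

Bisection for the Euler scheme is due to Davie \cite{Dav08}. The closest earlier argument is Bailleul's \cite[Section 2]{Bai15}, which gives uniform $C^1$-bounds for approximate flows; see also \cite{BL18,Lej20}. We add an interpolation step, which closes the same induction in $C^{1+\alpha}$, and we keep the constants polynomial. For other approaches to the smoothness of rough flows see \cite[Chapter 11]{FV10} and \cite{CL18}. Bounding a Jacobian by counting short intervals is familiar from \cite{CLL13}.

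\item One Lyapunov--Perron contraction on two-sided sequences yields a manifold for each interval of Lyapunov exponents. This method, with a tempered cut-off, is classical \cite{Wan95}, \cite[Chapter 7]{Arn98}, and is used for the center manifold in \cite{GVR25}. Smoothness follows from uniform bounds on the iterates, as in \cite{Lan73}. The finer assertions of the stable and unstable manifold theorems are read off from a single chain of inclusions, \eqref{eq:sandwich}.

\item Our hypotheses are implied by those used in \cite{GVR}, cf.\ Remark~\ref{rem:hyp}. We allow every $\gamma\in(0,\frac12]$, an extension anticipated in the introduction of \cite{GVR}. Our manifolds are always embedded and of class $C^1$.

\item One clause of \cite[Theorem 2.18]{GVR} needs a correction. It says that, for all $k$, the center manifold is $C^{k-1}$ whenever the cocycle is $C^k$. We prove this as it stands for $k\le2$. For $k\geq3$ we prove it when the higher derivatives have tempered bounds, with a cut-off depending on $k$. Examples~\ref{ex:strien} and~\ref{ex:tempered} show that the clause is false if either qualification is dropped.
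\end{itemize}
\smallskip

Section~\ref{sec:RDE} is deterministic and leads to Proposition~\ref{prop:flow}. Section~\ref{sec:manifolds} contains the contraction argument and the main results, Theorems~\ref{thm:stable}, \ref{thm:unstable}, \ref{thm:center} and Corollary~\ref{cor:stability}. The two examples close the paper.

\subsection*{Preliminaries and notation}
\begin{itemize}
\item We write $|\cdot|$ for Euclidean and operator norms. For a function $f$, we denote by $\Lip(f)$ its Lipschitz constant and by $[f]_\alpha$ its $\alpha$-H\"older constant. We set $\|f\|_\alpha=\|f\|_\infty+[f]_\alpha$ and $\|f\|_{C^1}=\|f\|_\infty+\|Df\|_\infty$. For $0<\alpha\le r\le1$,
\begin{equation}\label{eq:holder}
\begin{gathered}
\|fg\|_\alpha\le\|f\|_\alpha\|g\|_\alpha,\qquad
\|f\circ\Phi\|_\alpha\le\max\{1,\Lip(\Phi)\}\,\|f\|_\alpha,\\
[f]_\alpha\le(2\|f\|_\infty)^{1-\alpha/r}\,[f]_r^{\alpha/r}.
\end{gathered}
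\end{equation}

\item We fix a smooth $\chi\colon\R^m\to[0,1]$ which equals $1$ on $\{|z|\le1\}$ and has support in $\{|z|<2\}$.

\item Let $0<\gamma\le\frac12$ and $N=\lfloor1/\gamma\rfloor$. A geometric $\gamma$-H\"older rough path $\X$ over $\R^d$ has components $X^I_{s,t}$, indexed by the words $I=i_1\dots i_n$ in $\{1,\dots,d\}$ of length $|I|=n\le N$, with $X^\emptyset=1$. They are limits of the iterated integrals $\int_{s<t_1<\dots<t_n<t}\d x^{i_1}_{t_1}\cdots\d x^{i_n}_{t_n}$ of smooth paths $x$. They satisfy Chen's relation and a H\"older bound:
\[
X^{K}_{s,t}=\sum_{JI=K}X^J_{s,u}X^I_{u,t},\qquad
\|\X\|_{\gamma,[0,T]}:=\max_{1\le|I|\le N}\ \sup_{0\le s<t\le T}\frac{|X^I_{s,t}|^{1/|I|}}{(t-s)^\gamma}<\infty .
\]

\item For vector fields $V=(V_1,\dots,V_d)$ on $\R^m$ and nonempty words $I$, we define $V_I\colon\R^m\to\R^m$ recursively by $V_{iI}=(DV_I)V_i$.
\end{itemize}

\section{Rough differential equations}\label{sec:RDE}

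The equation
\begin{equation}\label{eq:RDE}
\d Z_t=V(Z_t)\,\d\X_t+V_0(Z_t)\,\d t
\end{equation}
on $\R^m$ has the \emph{Euler step}
\[
E_{s,t}(z)=z+(t-s)V_0(z)+\sum_{1\le|I|\le N}X^I_{s,t}V_I(z).
\]
The only property of a solution $Z$ that we use is
\begin{equation}\label{eq:davie}
Z_t=E_{s,t}(Z_s)+o(t-s),\quad\text{uniformly on compact time intervals.}
\end{equation}
This is Davie's definition of a solution \cite{Dav08}, \cite[Section 8.7]{FH20}. Solutions in the sense of controlled paths satisfy it, since $\sum_I X^I_{s,t}V_I(Z_s)$ is the local approximation that defines the rough integral $\int_s^tV(Z)\,\d\X$.

\begin{assumption}\label{ass:RDE}
The driver $\X$ is a geometric $\gamma$-H\"older rough path, and the following holds.
\begin{itemize}
\item[(i)] $V\in C^{N+1}$ and $V_0\in C^1$. For some $r\in(0,1]$, the $C^{N+1}$-norm of $V$ and the norms $\|V_0\|_\infty$, $\|DV_0\|_r$, taken over $\{|z|\le\varrho\}$, are bounded by a polynomial in $\varrho$.
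\item[(ii)] For each $z\in\R^m$ there is a unique solution $(\phi^t_\X(z))_{t\ge0}$ starting at $z$. For each $T>0$, $\sup_{t\le T}|\phi^t_\X(z)|$ is bounded by a polynomial in $|z|$ and $\|\X\|_{\gamma,[0,T]}$.
\end{itemize}
\end{assumption}

\subsection{Two auxiliary lemmas}
In this subsection, the norms in (i) are taken over all of $\R^m$, and we suppose that they and $\|\X\|_{\gamma,[0,T]}$ are at most $M\ge2$. The letter $C$ stands for a quantity $M^c$, where $c$ may change from line to line but depends only on $\gamma,r,d,m$. We consider times $0\le s\le u\le t\le T$ with $\tau:=t-s\le1$.

The function $V_I$ has $C^{N+2-|I|}$-norm at most $C$, and $N+2-|I|\ge2$. Therefore
\begin{equation}\label{eq:E}
\begin{gathered}
\|E_{s,t}-\id\|_\infty+\|DE_{s,t}-\Id\|_r\le C\tau^\gamma,\\
|DE_{s,t}(z)-DE_{s,t}(z')|\le C\tau^\gamma|z-z'|+C\tau|z-z'|^r .
\end{gathered}
\end{equation}
We first check that two Euler steps almost make one.

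\begin{lemma}\label{lem:two}
With $\kappa=\min\{(N+1)\gamma,\,1+r\gamma\}>1$, we have $\|E_{u,t}\circ E_{s,u}-E_{s,t}\|_{C^1}\le C\tau^\kappa$.
\end{lemma}

\begin{proof}
Let $1\le|I|\le N$ and $n=N-|I|$. We claim that
\begin{equation}\label{eq:taylor}
\Big\|V_I\circ E_{s,u}-\sum_{0\le|J|\le n}X^J_{s,u}V_{JI}\Big\|_{C^1}\le C\tau^{(n+1)\gamma}.
\end{equation}
Expand $V_I(E_{s,u}(z))$ around $z$ to order $n$. The integral remainder has $C^1$-norm at most $C\tau^{(n+1)\gamma}$, because $V_I$ has $n+2$ bounded derivatives and $\|E_{s,u}-\id\|_{C^1}\le C\tau^\gamma$. Now multiply out the Taylor polynomial. The same bound holds for the terms containing $(u-s)V_0$, as $(n+1)\gamma\le1$, and for the terms whose words have total length greater than $n$. There remain $V_I$ and, for $1\le q\le n$, the left-hand side of the identity
\[
\sum_{l\ge1}\frac1{l!}\sum_{\substack{|J_1|+\dots+|J_l|=q\\ J_1,\dots,J_l\neq\emptyset}}X^{J_1}_{s,u}\cdots X^{J_l}_{s,u}\,D^lV_I[V_{J_1},\dots,V_{J_l}]=\sum_{|J|=q}X^J_{s,u}V_{JI}.
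\]
As $\X$ is geometric, it suffices to prove this identity for the iterated integrals of a smooth path $x$. Let $\dot y=\lambda V(y)\dot x$ and $y_s=z$. Iterating the fundamental theorem of calculus gives, up to errors $O(\lambda^{n+1})$,
\[
y_u=z+\sum_{1\le|J|\le n}\lambda^{|J|}X^J_{s,u}V_J(z),\qquad
V_I(y_u)=\sum_{0\le|J|\le n}\lambda^{|J|}X^J_{s,u}V_{JI}(z).
\]
Thus both sides of the identity are the coefficient of $\lambda^q$ in $V_I(y_u)$. This proves \eqref{eq:taylor}.

Finally, insert \eqref{eq:taylor} and $\|V_0\circ E_{s,u}-V_0\|_{C^1}\le C\tau^{r\gamma}$ into
\[
E_{u,t}\circ E_{s,u}=E_{s,u}+(t-u)\,V_0\circ E_{s,u}+\sum_{1\le|I|\le N}X^I_{u,t}\,V_I\circ E_{s,u}.
\]
By Chen's relation the main terms add up to $E_{s,t}$, and the errors are at most $C\tau^\kappa$.
\end{proof}

The next lemma contains the main estimate.

\begin{lemma}\label{lem:short}
There are $\alpha\in(0,r)$, depending only on $\gamma$ and $r$, and $\tau_0=M^{-c}$ with the following property. If $t-s\le\tau_0$, there is a $C^1$-map $\Phi_{s,t}\colon\R^m\to\R^m$ such that $\|D\Phi_{s,t}-\Id\|_\alpha\le\frac12$ and $Z_t=\Phi_{s,t}(Z_s)$ for every solution $Z$.
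\end{lemma}

\begin{proof}
Choose $\alpha>0$ and $\sigma$ with $1<\sigma<\kappa':=\kappa(1-\alpha/r)$. With $u$ the midpoint of $[s,t]$, define
\[
\Phi^0_{s,t}=E_{s,t},\qquad\Phi^{n+1}_{s,t}=\Phi^n_{u,t}\circ\Phi^n_{s,u},\qquad R^n_{s,t}=\Phi^n_{s,t}-E_{s,t}.
\]
We show by induction on $n$ that, on all intervals of length $\tau\le\tau_0$,
\begin{equation}\label{eq:ind}
\|R^n_{s,t}\|_\infty\le\tau^\sigma\quad\text{and}\quad\|DR^n_{s,t}\|_\alpha\le\tau^\sigma .
\end{equation}
By \eqref{eq:E}, this implies, with $C$ independent of $n$ and $\tau_0$,
\begin{equation}\label{eq:near}
\|D\Phi^n_{s,t}-\Id\|_\alpha\le C\tau^\gamma .
\end{equation}
For $n=0$ there is nothing to prove. Assume \eqref{eq:ind} for $n$ and abbreviate $\Phi=\Phi^n_{s,u}$. Then
\begin{align*}
R^{n+1}_{s,t}&=R^n_{u,t}\circ\Phi+(E_{u,t}\circ\Phi-E_{u,t}\circ E_{s,u})+(E_{u,t}\circ E_{s,u}-E_{s,t}),\\
DR^{n+1}_{s,t}&=(DR^n_{u,t}\circ\Phi)\,D\Phi+(DE_{u,t}\circ\Phi)\,DR^n_{s,u}+B,
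\end{align*}
where $B=(DE_{u,t}\circ\Phi)\,DE_{s,u}-DE_{s,t}$. We measure the first line in $\|\cdot\|_\infty$ and the second in $\|\cdot\|_\alpha$. By \eqref{eq:holder} and the induction hypothesis, the first two terms of either line are each at most $(1+C\tau^\gamma)(\tau/2)^\sigma$. The third term of the first line is at most $C\tau^\kappa$ by Lemma~\ref{lem:two}. For $B$, the same lemma and \eqref{eq:E} give
\[
\|B\|_\infty\le C\tau^\kappa+C\|DE_{u,t}\circ\Phi-DE_{u,t}\circ E_{s,u}\|_\infty\le C(\tau^\kappa+\tau^{\gamma+\sigma}+\tau^{1+r\sigma})\le C\tau^\kappa .
\]
Moreover $[B]_r\le C$, by \eqref{eq:E} and $\Lip(\Phi)\le C$. The interpolation inequality in \eqref{eq:holder} now yields $\|B\|_\alpha\le C\tau^{\kappa'}$. Hence both lines are at most
\[
2^{1-\sigma}\tau^\sigma+C\tau^{\kappa'}.
\]
Since $1<\sigma<\kappa'$, this is at most $\tau^\sigma$ for $\tau\le\tau_0=M^{-c}$ with $c$ large, and the induction is complete. We take $c$ so large that the right-hand side of \eqref{eq:near} is also at most $\frac12$. By Arzel\`a--Ascoli, a subsequence of $(\Phi^n_{s,t})_n$ converges locally in $C^1$ to a map $\Phi_{s,t}$ with $\|D\Phi_{s,t}-\Id\|_\alpha\le\frac12$.

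Let $Z$ be a solution, and let $\delta_n(\tau)$ be the supremum of $|Z_t-\Phi^n_{s,t}(Z_s)|$ over intervals of length $\tau$. By \eqref{eq:near}, $\delta_{n+1}(\tau)\le2(1+C\tau^\gamma)\,\delta_n(\tau/2)$. Therefore
\[
\delta_n(\tau)\le2^n\delta_0(2^{-n}\tau)\prod_{l\ge0}(1+C2^{-l\gamma}),
\]
which tends to $0$ by \eqref{eq:davie}. Thus $Z_t=\Phi_{s,t}(Z_s)$.
\end{proof}

\subsection{Bounds for the flow}

\begin{proposition}\label{prop:flow}
Under Assumption~\ref{ass:RDE}, each $\phi^t_\X$ is an injective $C^1$-map with invertible derivative. For each $T>0$ there is a polynomial $Q\geq0$ such that, for $t\le T$ and with norms taken over $\{|z|\le\varrho\}$,
\[
\max\big\{\|D\phi^t_\X\|_\alpha,\ \|(D\phi^t_\X)^{-1}\|_\infty\big\}\le\exp Q(\varrho,\|\X\|_{\gamma,[0,T]}).
\]
\end{proposition}

\begin{proof}
Up to time $T$, solutions starting in $\{|z|\le\varrho\}$ stay in $\{|z|<\varrho'\}$, where $\varrho'\ge1$ is a polynomial in $\varrho$ and $\|\X\|_{\gamma,[0,T]}$. They therefore satisfy \eqref{eq:davie} also for the vector fields multiplied by $\chi(\cdot/\varrho')$. For these, Lemma~\ref{lem:short} applies with an $M$ that is again such a polynomial. So on $\{|z|\le\varrho\}$, the map $\phi^t_\X$ is a composition of $\ell=\lceil TM^c\rceil$ maps $\Phi$ with $\|D\Phi-\Id\|_\alpha\le\frac12$. Each $\Phi$ is injective and satisfies $|(D\Phi)^{-1}|\le2$. By \eqref{eq:holder}, $\|D(\Psi\circ\Phi)\|_\alpha\le\frac94\|D\Psi\|_\alpha$ for every $\Psi$. Both norms in the statement are thus at most $3^\ell$. As $\varrho$ is arbitrary, all claims follow.
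\end{proof}

\section{Invariant manifolds and stability}\label{sec:manifolds}

Let $(\theta_t)_{t\in\R}$ be a measurable, measure-preserving, ergodic flow on a probability space $(\Omega,\mathcal F,\P)$. Let $\X(\omega)$ be a \emph{rough path cocycle}, that is, a random rough path with $\X_{s,s+t}(\omega)=\X_{0,t}(\theta_s\omega)$. Then $\varphi^t_\omega:=\phi^t_{\X(\omega)}$ is a measurable cocycle, $\varphi^{t+s}_\omega=\varphi^t_{\theta_s\omega}\circ\varphi^s_\omega$, cf.\ \cite{BRS17}. The following is assumed from now on.

\begin{assumption}\label{ass:random}
Assumption~\ref{ass:RDE} holds for every $\X(\omega)$, with deterministic polynomials. There is a \emph{stationary point}, that is, a random variable $Y$ with $\varphi^t_\omega(Y_\omega)=Y_{\theta_t\omega}$ for $t\ge0$. The random variables $|Y|$ and $\|\X\|_{\gamma,[0,T]}$, $T>0$, have moments of all orders.
\end{assumption}

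\begin{remark}\label{rem:hyp}
In \cite[Assumptions 1.1 and 2.6]{GVR}, one has $\gamma>\frac14$ and $V\in\Lip^p$ with $p>\frac1\gamma+1\ge N+1$. The conditions on $V_0$ are the same as ours, and the a priori bound is required in the stronger $C^\gamma$-norm. The moment condition on $Y$ is printed there with a H\"older norm; we have stated it in the form in which it is used in the proofs of \cite{GVR}.
\end{remark}

Fix a time step $t_0>0$ and write $\theta=\theta_{t_0}$. A random variable $K\colon\Omega\to(0,\infty)$ is \emph{tempered} if $\frac1n\log K(\theta^n\omega)\to0$ almost surely as $n\to\pm\infty$. Sums, products, real powers and minima of tempered variables are tempered. We use the standard criterion
\begin{equation}\label{eq:tempered}
\log K\circ\theta-\log K\in L^1(\P)\quad\Longrightarrow\quad K\text{ is tempered.}
\end{equation}
Indeed, the limits exist almost surely by Birkhoff's theorem, and they are $0$ in probability because $\theta$ preserves $\P$.

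All statements below hold on a $\theta$-invariant set of full measure. Outside the statements of the main results we take $t_0=1$. For general $t_0$, one uses Proposition~\ref{prop:flow} with $T=t_0$ and multiplies all exponents and rates by $t_0$.

\subsection{Invariant manifolds}
Put
\[
f^n_\omega(z)=\varphi^n_\omega(Y_\omega+z)-Y_{\theta^n\omega},\qquad f_\omega=f^1_\omega,\qquad
\psi^t_\omega=D\varphi^t_\omega(Y_\omega),\qquad A_\omega=\psi^1_\omega,
\]
and $\psi^{-t}_\omega=(\psi^t_{\theta_{-t}\omega})^{-1}$ for $t>0$. By Proposition~\ref{prop:flow}, $\Gamma=\exp Q(|Y|+1,\|\X\|_{\gamma,[0,1]})$ satisfies
\begin{equation}\label{eq:Gamma}
\|D\varphi^t_\omega\|_\alpha,\ \|(D\varphi^t_\omega)^{-1}\|_\infty\le\Gamma(\omega)\quad\text{on }\{|z-Y_\omega|\le1\},\quad0\le t\le1 .
\end{equation}
Also $\log\Gamma\in L^1(\P)$, so $\Gamma$ is tempered.

The multiplicative ergodic theorem \cite[Theorem 3.4.11]{Arn98} states the following for a cocycle of invertible matrices with $\sup_{0\le t\le1}\log^+|(\psi^t_\omega)^{\pm1}|\in L^1(\P)$. There are real constants $\mu_1>\mu_2>\dots$, finite in number, and a measurable splitting $\R^m=\bigoplus_iH^i_\omega$ such that
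\[
\psi^t_\omega H^i_\omega=H^i_{\theta_t\omega},\qquad\lim_{t\to\pm\infty}\tfrac1t\log|\psi^t_\omega\xi|=\mu_i\quad\text{for }\xi\in H^i_\omega\setminus\{0\}.
\]
It applies here by \eqref{eq:Gamma}. Let $\Pi^i_\omega$ be the projections of the splitting. Let $S_\omega$, $U_\omega$ and $C_\omega$ be the sums of the $H^i_\omega$ with $\mu_i<0$, $\mu_i>0$ and $\mu_i=0$, respectively.

Given $\varepsilon>0$, we call an interval $(a,b)$ \emph{admissible} if $|a|,|b|<1/\varepsilon$ and both endpoints have distance greater than $2\varepsilon$ from every $\mu_i$. Its \emph{weight} is the sequence $w_n=\max\{e^{an},e^{bn}\}$, $n\in\Z$. For smoothness beyond $C^1$, and only there, we use the condition
\begin{equation}\tag{R$_k$}\label{eq:Rk}
f_\omega\in C^k,\text{ and its derivatives up to order $k$ have a tempered bound on }\{|z|\le1\}.
\end{equation}
All three manifolds come from the next lemma.

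\begin{lemma}\label{lem:LP}
Let $\varepsilon>0$. There are tempered variables $\rho$ and $L\ge1$, with $\rho(\theta^n\omega)\ge e^{-\varepsilon|n|}\rho(\omega)$, and a cocycle $(F^n_\omega)_{n\in\Z}$ of $C^1$-diffeomorphisms of $\R^m$, with $F^1_\omega=f_\omega$ on $\{|z|\le\rho(\omega)\}$, such that the following holds for each admissible $(a,b)$. Set $\Pi=\sum_{a<\mu_i<b}\Pi^i_\omega$ and
\[
W_\omega(a,b)=\Big\{z\in\R^m:\ \sup_{n\in\Z}|F^n_\omega(z)|/w_n<\infty\Big\}.
\]
\begin{itemize}
\item[(i)] $W_\omega(a,b)$ is a graph over $\Pi\R^m$: it is the image of a Lipschitz map $h\colon\Pi\R^m\to\R^m$ with $\Pi\circ h=\id$ and $h(0)=0$. For $z,z'\in W_\omega(a,b)$ and $n\in\Z$,
\begin{equation}\label{eq:lip}
|F^n_\omega(z)-F^n_\omega(z')|\le L(\omega)\,w_n\,|z-z'|.
\end{equation}
\item[(ii)] The map $h$ is $C^1$, and $W_\omega(a,b)$ is tangent to $\Pi\R^m$ at $0$.
\item[(iii)] Suppose that \eqref{eq:Rk} holds, that $a,b\ne0$, and that the sequences $w^{(q)}=\max\{w,w^{2q-1}\}$, $q\le k$, are weights of admissible intervals containing the same $\mu_i$ as $(a,b)$. Then $h$ is $C^{k-1}$.
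\end{itemize}
\end{lemma}

\begin{proof}
\emph{The cut-off.} By the multiplicative ergodic theorem,
\[
K(\omega)=\sum_i\sup_{n\in\Z}e^{-\mu_in-\varepsilon|n|}\,|\psi^n_\omega\Pi^i_\omega|\in[1,\infty).
\]
Since $\psi^n_{\theta\omega}\Pi^i_{\theta\omega}A_\omega=\psi^{n+1}_\omega\Pi^i_\omega$, we have $|\log K\circ\theta-\log K|\le\mathrm{const}+\log\Gamma$. So $K$ is tempered by \eqref{eq:tempered}. For $\rho\le\frac12$ put
\[
g_\omega(z)=\chi\big(z/\rho(\omega)\big)\big(f_\omega(z)-A_\omega z\big),\qquad F^1_\omega=A_\omega+g_\omega .
\]
Then $g_\omega(0)=0$ and $Dg_\omega(0)=0$, and $\|Dg_\omega\|_\infty\le\mathrm{const}\cdot\Gamma(\omega)\rho(\omega)^\alpha$ by \eqref{eq:Gamma}. Given a constant $\eta>0$, we can thus choose a tempered $\rho$ with
\begin{equation}\label{eq:small}
K(\theta\omega)\|Dg_\omega\|_\infty\le\eta .
\end{equation}
We replace $\rho$ by the smaller variable $\inf_ne^{\varepsilon|n|}\rho\circ\theta^n>0$. It varies as slowly as required, and hence is tempered by \eqref{eq:tempered}. By the product rule, $[Dg_\omega]_\beta$ has a tempered bound for $0<\beta\le\alpha$. Under \eqref{eq:Rk}, so has $\|D^qg_\omega\|_\infty$ for $q\le k$.

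As $|A_\omega^{-1}|=|\psi^{-1}_{\theta\omega}|\le\mathrm{const}\cdot K(\theta\omega)$, we have $\Lip(A_\omega^{-1}g_\omega)\le\frac12$ for small $\eta$. Then $F^1_\omega$ is a diffeomorphism and generates the cocycle $F^n_\omega$. We also require $\eta c_\varepsilon\le\frac12$, where $c_\varepsilon=e^{1/\varepsilon}\sum_{l\in\Z}e^{-\varepsilon|l|}$.

\smallskip
\emph{Proof of} (i). Fix $\omega$, and write $A_j,g_j,K_j$ for the values at $\theta^j\omega$. Let $n_i=-\infty$, $0$ or $+\infty$ according as $\mu_i<a$, $a<\mu_i<b$ or $\mu_i>b$. Define
\[
G_{n,j}=\sum_i\big(\mathbf 1_{j<n}-\mathbf 1_{j<n_i}\big)\,\psi^{n-j-1}_{\theta^{j+1}\omega}\Pi^i_{\theta^{j+1}\omega}.
\]
The $i$-th term vanishes unless $j+1$ lies between $n$ and $n_i$, endpoints included. In that range $e^{\mu_i(n-j-1)}w_{j+1}\le e^{-2\varepsilon|n-j-1|}w_n$, because $w_{l+1}/w_l$ equals $e^a$ for $l<0$ and $e^b$ for $l\ge0$. Together with $w_j\le e^{1/\varepsilon}w_{j+1}$ and \eqref{eq:small}, this gives
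\begin{equation}\label{eq:green}
\sum_j|G_{n,j}|\,\frac{w_j}{K_{j+1}}\le c_\varepsilon w_n,\qquad\sum_j|G_{n,j}|\,\|Dg_j\|_\infty\,w_j\le\tfrac12w_n .
\end{equation}
For $v\in\Pi\R^m$ we have $|\psi^n_\omega v|\le K_0w_n|v|$. Hence
\[
(\mathcal T_vz)_n=\psi^n_\omega v+\sum_{j\in\Z}G_{n,j}\,g_j(z_j)
\]
defines a $\frac12$-contraction on the space of sequences with $\|z\|_w=\sup_n|z_n|/w_n<\infty$. By construction,
\[
(\mathcal T_vz)_{n+1}=A_n(\mathcal T_vz)_n+g_n(z_n),\qquad\Pi(\mathcal T_vz)_0=v.
\]
So the fixed point $z(v)$ is an $F$-orbit with $\Pi z_0(v)=v$.

Conversely, let $z$ be an $F$-orbit with $\|z\|_w<\infty$ and $\Pi z_0=v$. Then $(z-\mathcal T_vz)_n=\psi^n_\omega\xi$ for some $\xi$ with $\Pi\xi=0$. For $\mu_i\notin(a,b)$,
\[
|\Pi^i_\omega\xi|=|\psi^{-n}_{\theta^n\omega}\Pi^i_{\theta^n\omega}\psi^n_\omega\xi|\le K_ne^{-\mu_in+\varepsilon|n|}w_n\|z-\mathcal T_vz\|_w\longrightarrow0\quad\text{as }n\to n_i .
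\]
Thus $\xi=0$ and $z=z(v)$. This shows that $W_\omega(a,b)$ is the image of $h(v):=z_0(v)$. Finally, $z(0)=0$, $\|z(v)-z(v')\|_w\le2K_0|v-v'|$ and $|\Pi|\le K_0$. Hence (i) holds with $L=2K^2$.

\smallskip
\emph{Proof of} (ii). The iterates $z^l(v)=\mathcal T_v^{\,l}0$ converge to $z(v)$. By \eqref{eq:green} and induction on $l$, their defining series can be differentiated termwise in $v$, and $\|Dz^l_n\|_\infty\le2K_0w_n$. Choose $\beta\in(0,\alpha]$ so small that $w'_n=e^{\beta|n|}w_n^{1+\beta}$ is the weight of an admissible interval containing the same $\mu_i$. Then \eqref{eq:green} holds for $w'$ with the same $G$. By temperedness,
\begin{align*}
[D(g_j\circ z^l_j)]_\beta&\le\|Dg_j\|_\infty[Dz^l_j]_\beta+[Dg_j]_\beta(2K_0w_j)^{1+\beta}\\
&\le\|Dg_j\|_\infty[Dz^l_j]_\beta+c(\omega)\,w'_j/K_{j+1}.
\end{align*}
So $m_l=\sup_n[Dz^l_n]_\beta/w'_n$ satisfies $m_{l+1}\le\frac12m_l+c(\omega)c_\varepsilon$, and is bounded. By Arzel\`a--Ascoli, $h$ is $C^1$ and $Dh(0)=\lim_lDz^l_0(0)$. This is the inclusion of $\Pi\R^m$, since $z^l(0)=0$ and $Dg_j(0)=0$.

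\smallskip
\emph{Proof of} (iii). We show by induction on $q\le k$ that $\sup_{l,n}\|D^qz^l_n\|_\infty/w^{(q)}_n<\infty$; the case $q=1$ is known. By the chain rule, $D^q(g_j\circ z^l_j)$ is the sum of $Dg_j(z^l_j)\,D^qz^l_j$ and of terms bounded by a tempered factor times $w_j^{(q_1)}\cdots w_j^{(q_p)}$, where $p\ge2$ and $q_1+\dots+q_p=q$. Such a product is at most $e^{-\min\{|a|,|b|\}|j|}w^{(q)}_j$. These terms are therefore bounded by $c(\omega)w^{(q)}_j/K_{j+1}$, and the recursion used in (ii) gives the claim. By Arzel\`a--Ascoli, $h$ is $C^{k-1}$.
\end{proof}

We turn to the main results. In the first two, $n_0$ may depend on $\omega$ and on the rates.

\begin{theorem}[Local stable manifolds]\label{thm:stable}
Suppose that some $\mu_i$ is negative, and let $\mu^-$ be the largest negative exponent. There are embedded $C^1$-submanifolds $S^\nu_\loc(\omega)\ni Y_\omega$ of $\R^m$, $0<\nu<-\mu^-$, with the following properties.
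\begin{itemize}
\item[(i)] Let $d^\nu_\omega(z)=\sup_{n\ge0}e^{nt_0\nu}|\varphi^{nt_0}_\omega(z)-Y_{\theta_{nt_0}\omega}|$. There are tempered $\rho^\nu_1,\rho^\nu_2$ such that
\[
\{z:d^\nu_\omega(z)<\rho^\nu_1(\omega)\}\subseteq S^\nu_\loc(\omega)\subseteq\{z:d^\nu_\omega(z)<\rho^\nu_2(\omega)\}.
\]
\item[(ii)] $T_{Y_\omega}S^\nu_\loc(\omega)=S_\omega$, and $\varphi^{nt_0}_\omega(S^\nu_\loc(\omega))\subseteq S^\nu_\loc(\theta_{nt_0}\omega)$ for $n\ge n_0$.
\item[(iii)] If $\nu_1\le\nu_2$, then $S^{\nu_2}_\loc(\omega)\subseteq S^{\nu_1}_\loc(\omega)$, and $\varphi^{nt_0}_\omega(S^{\nu_1}_\loc(\omega))\subseteq S^{\nu_2}_\loc(\theta_{nt_0}\omega)$ for $n\ge n_0$. Furthermore,
\[
\limsup_{n\to\infty}\frac1n\log\Lip\big(\varphi^{nt_0}_\omega|_{S^\nu_\loc(\omega)}\big)\le t_0\mu^- .
\]
In particular, $\limsup_n\frac1n\log|\varphi^{nt_0}_\omega(z)-Y_{\theta_{nt_0}\omega}|\le t_0\mu^-$ for $z\in S^\nu_\loc(\omega)$.
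\end{itemize}
\end{theorem}

\begin{proof}
Let $\lambda=-\mu^-$ and $\bar\mu>\max_i|\mu_i|$. The intervals $\Lambda_j=[\frac{\lambda}{j+1},\frac{j\lambda}{j+1}]$, $j\ge1$, contain $\lambda/2$ and increase to $(0,\lambda)$. For each $j$, apply Lemma~\ref{lem:LP} with an $\varepsilon_j\le\min\Lambda_j$ so small that $(-\bar\mu,\bar\mu)$ and all $(-\bar\mu,-\nu)$, $\nu\in\Lambda_j$, are admissible. Call the resulting objects $\rho_j$, $L_j$, $F_j$.

The set $W_\omega(-\bar\mu,\bar\mu)$ is a graph over $\R^m$, so it equals $\R^m$. Hence the condition for $n<0$ in the definition of $W_\omega(-\bar\mu,-\nu)$ is automatic. The sets $W_\omega(-\bar\mu,-\nu)$, $\nu\in\Lambda_j$, are nested graphs over $S_\omega$, so they all equal one $C^1$-manifold $W_j(\omega)$ tangent to $S_\omega$. Define tempered radii and local manifolds by
\[
R_0=1,\qquad R_j=\min\{\rho_j,R_{j-1}\}/L_j,\qquad\mathcal S_j(\omega)=Y_\omega+\{z\in W_j(\omega):|z|<R_j(\omega)\}.
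\]
Let $\nu\in\Lambda_j$. A sequence $(z_n)_{n\ge0}$ with $|z_n|\le e^{-\nu n}\rho_j(\omega)$ satisfies $|z_n|\le\rho_j(\theta^n\omega)$, so it is an $f$-orbit if and only if it is an $F_j$-orbit. By \eqref{eq:lip}, this applies to the $F_j$-orbit of any $z\in W_j(\omega)$ with $|z|<R_j(\omega)$. It also applies to the $f$-orbit of any $z$ with $d^\nu_\omega(Y_\omega+z)<R_j(\omega)$. Consequently, for $\nu\in\Lambda_j$,
\begin{gather}
\{d^\nu_\omega<R_j(\omega)\}\subseteq\mathcal S_j(\omega)\subseteq\{d^\nu_\omega<R_{j-1}(\omega)\},\label{eq:sandwich}\\
\Lip\big(\varphi^n_\omega|_{\mathcal S_j(\omega)}\big)\le L_j(\omega)e^{-\nu n}.\label{eq:contract}
\end{gather}

Taking $\nu=\lambda/2$ in \eqref{eq:sandwich} shows that $\mathcal S_1\supseteq\mathcal S_2\supseteq\cdots$. It also shows that $d^{\lambda/2}_{\theta^n\omega}(\varphi^n_\omega(z))\le e^{-n\lambda/2}$ for $z\in\mathcal S_1(\omega)$. Since $R_j$ is tempered, this is eventually less than $R_j(\theta^n\omega)$. Hence
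\begin{equation}\label{eq:absorb}
\varphi^n_\omega(\mathcal S_1(\omega))\subseteq\mathcal S_j(\theta^n\omega)\quad\text{for }n\ge n_0(j,\omega).
\end{equation}

Now set $S^\nu_\loc=\mathcal S_{j(\nu)}$, where $j(\nu)$ is the least $j$ with $\nu\le\max\Lambda_j$. Since $d^\nu_\omega$ increases with $\nu$, \eqref{eq:sandwich} gives (i) with $\rho^\nu_2=R_{j(\nu)-1}$, and with $\rho^\nu_1=R_j$ for any $j$ such that $\nu\in\Lambda_j$. All inclusions in (ii) and (iii) follow from the nesting and \eqref{eq:absorb}. Finally, \eqref{eq:contract} and \eqref{eq:absorb} give, for every $j$ and $n\ge n_0=n_0(j,\omega)$,
\[
\Lip\big(\varphi^n_\omega|_{\mathcal S_1(\omega)}\big)\le L_1(\omega)\,L_j(\theta^{n_0}\omega)\,e^{-(n-n_0)\max\Lambda_j}.
\]
As $\max\Lambda_j\to-\mu^-$, this completes the proof of (iii).
\end{proof}

By Proposition~\ref{prop:flow} the cocycle is injective, so a point has at most one backward orbit. We write $\varphi^{-t}_\omega=(\varphi^t_{\theta_{-t}\omega})^{-1}$, which is defined on the range of $\varphi^t_{\theta_{-t}\omega}$.

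\begin{theorem}[Local unstable manifolds]\label{thm:unstable}
Suppose that $\mu_1>0$, and let $\mu^+$ be the smallest positive exponent. There are embedded $C^1$-submanifolds $U^\nu_\loc(\omega)\ni Y_\omega$ of $\R^m$, $0<\nu<\mu^+$, with the following properties.
\begin{itemize}
\item[(i)] Let $\tilde d^\nu_\omega(z)=\sup_{n\ge0}e^{nt_0\nu}|\varphi^{-nt_0}_\omega(z)-Y_{\theta_{-nt_0}\omega}|$ if $z$ has an infinite backward orbit, and $\tilde d^\nu_\omega(z)=\infty$ otherwise. There are tempered $\tilde\rho^\nu_1,\tilde\rho^\nu_2$ such that
\[
\{z:\tilde d^\nu_\omega(z)<\tilde\rho^\nu_1(\omega)\}\subseteq U^\nu_\loc(\omega)\subseteq\{z:\tilde d^\nu_\omega(z)<\tilde\rho^\nu_2(\omega)\}.
\]
\item[(ii)] $T_{Y_\omega}U^\nu_\loc(\omega)=U_\omega$, and $U^\nu_\loc(\omega)\subseteq\varphi^{nt_0}_{\theta_{-nt_0}\omega}(U^\nu_\loc(\theta_{-nt_0}\omega))$ for $n\ge n_0$.
\item[(iii)] If $\nu_1\le\nu_2$, then $U^{\nu_2}_\loc(\omega)\subseteq U^{\nu_1}_\loc(\omega)\subseteq\varphi^{nt_0}_{\theta_{-nt_0}\omega}(U^{\nu_2}_\loc(\theta_{-nt_0}\omega))$ for $n\ge n_0$. Furthermore,
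\[
\limsup_{n\to\infty}\frac1n\log\Lip\big(\varphi^{-nt_0}_\omega|_{U^\nu_\loc(\omega)}\big)\le-t_0\mu^+ .
\]
In particular, $\limsup_n\frac1n\log|\varphi^{-nt_0}_\omega(z)-Y_{\theta_{-nt_0}\omega}|\le-t_0\mu^+$ for $z\in U^\nu_\loc(\omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
In the preceding proof, take $\lambda=\mu^+$ and replace $(-\bar\mu,-\nu)$ by $(\nu,\bar\mu)$. The weight is now $e^{-\nu|n|}$ for $n\le0$, the condition for $n>0$ is automatic, and $W_j(\omega)$ is a graph over $U_\omega$. A sequence $(z_n)_{n\le0}$ with $|z_n|\le e^{-\nu|n|}\rho_j(\omega)$ is again an $f$-orbit if and only if it is an $F_j$-orbit. So \eqref{eq:sandwich} and \eqref{eq:contract} hold for $\tilde d^\nu_\omega$ and $\varphi^{-n}_\omega$. The rest of the proof is unchanged, with $\theta^{-n}$ and $\varphi^{-n}_\omega$ in place of $\theta^n$ and $\varphi^n_\omega$.
\end{proof}

\begin{theorem}[Local center manifolds]\label{thm:center}
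Suppose that some $\mu_i$ is zero, and let $\nu>0$. There are a tempered $\rho^c$, a cocycle $(\bar\varphi^{nt_0}_\omega)_{n\in\Z}$ of $C^1$-diffeomorphisms with $\bar\varphi^{t_0}_\omega=\varphi^{t_0}_\omega$ on $\{|z-Y_\omega|\le\rho^c(\omega)\}$, and maps $h^c_\omega\colon C_\omega\to\mathcal M^{c,\nu}_\omega\subseteq\R^m$ with the following properties.
\begin{itemize}
\item[(i)] $h^c_\omega$ is a bi-Lipschitz homeomorphism, and $h^c_\omega(0)=Y_\omega$.
\item[(ii)] $\mathcal M^{c,\nu}_\omega$ is an embedded $C^1$-submanifold tangent to $C_\omega$ at $Y_\omega$. If \eqref{eq:Rk} holds for a given $k$, it can be chosen of class $C^{k-1}$.
\item[(iii)] $\bar\varphi^{nt_0}_\omega(\mathcal M^{c,\nu}_\omega)=\mathcal M^{c,\nu}_{\theta_{nt_0}\omega}$ for all $n\in\Z$.
\item[(iv)] The two-sided orbit of every $z\in\mathcal M^{c,\nu}_\omega$ satisfies $\sup_{n\in\Z}e^{-\nu|n|}|\bar\varphi^{nt_0}_\omega(z)-Y_{\theta_{nt_0}\omega}|<\infty$.
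\end{itemize}
\end{theorem}

\begin{proof}
Put $k=1$ if no $k$ is given. Choose $\delta\in(0,\nu]$ with $(2k-1)\delta<|\mu_i|$ for all $\mu_i\ne0$. Apply Lemma~\ref{lem:LP} with $\varepsilon$ so small that the intervals $(-(2q-1)\delta,(2q-1)\delta)$, $1\le q\le k$, are admissible. Set
\[
\bar\varphi^n_\omega(z)=Y_{\theta^n\omega}+F^n_\omega(z-Y_\omega),\quad\rho^c=\rho,\quad\mathcal M^{c,\nu}_\omega=Y_\omega+W_\omega(-\delta,\delta),\quad h^c_\omega=Y_\omega+h .
\]
The lemma gives (i) and (ii). The set $W_\omega(-\delta,\delta)$ is defined by the condition $|F^n_\omega(z)|=O(e^{\delta|n|})$. This condition implies (iv), and it is invariant under shifting the orbit, which gives (iii).
\end{proof}

\begin{remark}
Under \eqref{eq:Rk}, the stable and unstable manifolds can also be taken of class $C^{k-1}$. Indeed, Lemma~\ref{lem:LP}(iii) applies to them as soon as $1/\varepsilon_j>(2k-1)\bar\mu$.
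\end{remark}

\subsection{Exponential stability}

\begin{corollary}[Local stability]\label{cor:stability}
Suppose that $\mu_1<0$, and let $0<\nu<-\mu_1$. Then $S^\nu_\loc(\omega)$ is an open ball around $Y_\omega$ with tempered radius. For every $z$ in this ball and every $\nu_1<-\mu_1$,
\[
\sup_{t\ge0}e^{\nu_1t}\,|\varphi^t_\omega(z)-Y_{\theta_t\omega}|<\infty .
\]
\end{corollary}

\begin{proof}
Here $S_\omega=\R^m$. Hence $W_j(\omega)=\R^m$, and $\mathcal S_j(\omega)$ is the ball of radius $R_j(\omega)$. For $z$ in this ball, $|\varphi^n_\omega(z)-Y_{\theta^n\omega}|<1$ by \eqref{eq:sandwich}. Thus \eqref{eq:Gamma} gives
\[
|\varphi^t_\omega(z)-Y_{\theta_t\omega}|\le\Gamma(\theta^n\omega)\,|\varphi^n_\omega(z)-Y_{\theta^n\omega}|\quad\text{for }n\le t\le n+1 .
\]
Since $\Gamma$ is tempered, the claim follows from Theorem~\ref{thm:stable}(iii).
\end{proof}

\subsection{Examples}
The following examples play no role in the proofs. They justify the form of Theorem~\ref{thm:center}(ii). In both, $t_0=1$, Assumption~\ref{ass:random} and the hypotheses of \cite{GVR} hold, and the cocycle is $C^\infty$. By a center manifold we mean a measurable family of $C^1$-manifolds through $Y_\omega$, tangent to $C_\omega$ and invariant near $Y_\omega$.

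\begin{example}[The manifold must depend on $k$]\label{ex:strien}
This is a variant of classical examples \cite{vS79,Car81}. Let $V=0$, $Y=0$ and
\[
\dot x=-x\sin y,\qquad\dot y=0,\qquad\dot u=-u+a(x),\qquad a(x)=\sin x+\cos x-1-x .
\]
Near $0$, a center manifold is a graph $u=h(x,y)$ with
\[
h(e^{-\sin y}x,y)=e^{-1}h(x,y)+\int_0^1e^{s-1}a(e^{-s\sin y}x)\,\d s .
\]
Suppose that $h$ is $C^\infty$ near $0$. For large $n$, differentiate $n$ times in $x$ at $(0,\arcsin\frac1n)$. The terms containing $h$ cancel, and we get $a^{(n)}(0)=0$, which is false. So no center manifold is $C^{k-1}$ for all $k$.
\end{example}

\begin{example}[Condition \eqref{eq:Rk} cannot be omitted]\label{ex:tempered}
Let $X$ be a scalar two-sided Brownian motion, and consider
\begin{gather*}
\d x=0,\qquad\d y=-y\,\d t+\d X,\qquad\d u=(-u+a(x,y))\,\d t,\\
a(x,y)=\sum_{n\ge1}\chi(y-n)\,b_n^{-3}\big(1-\cos(b_n^2x)\big).
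\end{gather*}
Here $\chi$ is the cut-off function on $\R$, and $1\le b_1\le b_2\le\cdots$. For any such sequence, $a$ is smooth and bounded, and $\|Da\|_{1/2}<\infty$. Let $(y_t)$ be the stationary Ornstein--Uhlenbeck process and $Y=(0,y_0,0)$. Then $C_\omega$ is the $x$-axis.

Suppose that a center manifold is $C^2$. Write it as a graph over the $x$-axis, and let $q(\omega)$ be the second derivative of its $u$-component at $0$. Invariance gives
\[
q\circ\theta=e^{-1}q+B,\qquad B=\int_0^1e^{s-1}\partial_x^2a(0,y_s)\,\d s\ge0 .
\]
Since $e^{-n}q\circ\theta^{-n}\to0$ in probability, iteration shows that $\sum_{j\ge1}e^{-j}B\circ\theta^{-j}<\infty$ almost surely.

Let $J_n$ be the least $j\ge1$ such that $y\ge n$ on $[-j,-j+1]$. It is finite by ergodicity and does not depend on $(b_n)$. Choose $b_n$ so large that $\P(b_n<ne^{J_n})\le2^{-n}$. As $B\circ\theta^{-J_n}\ge b_n/e$, the Borel--Cantelli lemma shows that the terms of the series are almost surely unbounded. Hence no center manifold is $C^2$.
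\end{example}

\end{document}
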